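# How Efficiently Can Heterogeneous Traffic Be Routed?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how close to optimal a road network can be operated when its users differ in their value of time or in the road space they occupy. Such differences make the social cost nonconvex, so marginal-cost tolls can stabilize inefficient flows, and the known optimal tolls take a globally optimal flow as input. Our main result is that, for every continuous edge cost, it is NP-hard to approximate the optimal multicommodity flow within any factor smaller than the gap between that cost and its convex envelope. For polynomial latencies of degree $d$ and heterogeneity $\kappa$, this gap is an explicit constant $\rho(\kappa,d)$. We give tolls, computed on each edge from local data, under which every equilibrium is within $\rho(\kappa,d)$ of optimal, and we show that no local rule does better. Thus $\rho(\kappa,d)$ is the exact threshold for both polynomial-time routing and local pricing. We also determine the exact price of anarchy without tolls and under marginal-cost tolls.

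## I. Introduction

Congestion pricing rests on convexity. If all users are alike, total delay is a convex function of the flow. The best flow is then easy to compute, and charging each user for the delay imposed on others turns it into an equilibrium [1].

Real users are not alike. A minute costs a freight operator more than it costs a tourist, and a platoon of autonomous cars takes less space than the same number of human-driven ones. Either kind of difference destroys convexity. For values of time this has long been recognized as an obstacle to first-best pricing [3], [4], and the same obstacle has reappeared in the study of mixed autonomy [5]–[7].

Two approaches have been pursued. The first takes an optimal flow and designs fixed tolls that support it [2], [6], [7]. This leaves open how that flow is to be found. The second keeps flow-varying marginal-cost tolls, which need no information about the network, but these can be inefficient [7]. We therefore consider two questions:

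1. How well can the optimal heterogeneous flow be approximated in polynomial time?
2. What is the best guarantee available from tolls that use only local information?

We show that the two questions have the same answer. Suppose that latencies are polynomials of degree at most $d$, and that on each edge the users' values of time per unit of road space differ by a factor of at most $\kappa>1$. The answer is

$$
\rho(\kappa,d)=\frac{d^{d}}{(d+1)^{d+1}}\cdot\frac{(\kappa-1)^{d+1}}{(g-1)(\kappa-g)^{d}},\qquad g=\kappa^{1/(d+1)}. \tag{1}
$$

For affine latencies, this is $(1+\sqrt\kappa)^2/(4\sqrt\kappa)$.

The hardness side is not specific to polynomials. Theorem 1 shows that for any continuous edge cost, no polynomial-time algorithm improves on the guarantee of the convex relaxation unless P = NP. Theorem 4 then gives local tolls that attain (1). In the worst case, a computationally bounded planner who knows the whole network and dictates every route therefore does no better than a price posted separately on each road.

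Finally, Theorem 5 measures the classical alternatives exactly. With quartic latencies and $\kappa=3$, the price of anarchy is $81$ without tolls, about $1.79$ with marginal-cost tolls, and about $1.13$ with the optimal local tolls.

## II. Model and Related Work

### A. Routing Game

A network is a directed graph $(V,E)$, and traffic belongs to $m$ *types*. A *commodity* consists of an origin, a destination, a type and a positive demand. A feasible flow $f$ splits each demand among the origin–destination paths of its commodity. We write $x_e\in\mathbb R_+^m$ for the vector whose $i$th entry is the flow of type $i$ on edge $e$.

On edge $e$, type $i$ has a value of time $v_{e,i}>0$ and a congestion weight $w_{e,i}>0$. Put

$$
y_e=v_e\cdot x_e,\qquad z_e=w_e\cdot x_e .
$$

The latency of the edge is $\ell_e(z_e)$, and the social cost is

$$
C(f)=\sum_{e\in E}c_e(x_e),\qquad c_e(x_e)=y_e\,\ell_e(z_e).
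$$

We denote the minimum social cost by $C^*$.

Let $r_{e,i}=v_{e,i}/w_{e,i}$. For $\kappa>1$ and an integer $d\ge1$, the class $\mathcal G(\kappa,d)$ consists of the problems in which

$$
\ell_e(z)=\sum_{j=0}^d a_{e,j}z^j\quad\text{with } a_{e,j}\ge0,\qquad\text{and}\qquad r_{e,i}\le\kappa\, r_{e,i'}\quad\text{for all } e,i,i'.
$$

This class contains two standard models.

- In the *value-of-time model* [3], all weights equal $1$ and $v_{e,i}$ does not depend on $e$.
- In the *mixed-autonomy model* [5], [6], all values of time equal $1$. Here $\kappa$ is known as the degree of asymmetry.

### B. Tolls and Performance Metrics

A toll $\tau_{e,i}(x_e)$ may depend on the type that pays it. A user of type $i$ incurs the cost

$$
J_{e,i}(x_e)=v_{e,i}\,\ell_e(z_e)+\tau_{e,i}(x_e)
$$

on edge $e$. A *Nash flow* is a feasible flow in which every commodity uses only its cheapest paths. Equivalently, for every feasible flow with edge vectors $x^*_e$,

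$$
\sum_{e\in E}J_e(x_e)\cdot(x_e^*-x_e)\ge0. \tag{2}
$$

As in [8], a toll mechanism $T$ is *network-agnostic* if it determines the functions $\tau_{e,i}$ from the data $(\ell_e,v_e,w_e)$ of edge $e$ alone. The price of anarchy $\mathrm{PoA}(\mathcal G,T)$ is the least $\alpha$ such that $C(f)\le\alpha C^*$ for every problem in $\mathcal G$ and every Nash flow $f$ under $T$. We write $\emptyset$ for the absence of tolls. We write $T^{\rm mc}$ for marginal-cost tolls, which are $\tau_{e,i}=w_{e,i}\,y_e\,\ell_e'(z_e)$.

For a continuous function $c:\mathbb R^m_+\to\mathbb R_+$, the *convexity gap* $\Gamma(c)\in[1,\infty]$ is the least $\alpha\ge 1$ such that

$$
c\Big(\frac1H\sum_{h=1}^H a^h\Big)\le\frac{\alpha}{H}\sum_{h=1}^H c(a^h)
$$

for every finite list $a^1,\dots,a^H\in\mathbb R_+^m$. This is the largest ratio between $c$ and its convex envelope, and it equals $1$ exactly when $c$ is convex.

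A *$c$-network* is a multicommodity problem in which every edge is either *congestible*, with social cost $c(x_e)$, or *free*, with social cost $0$.

### C. Related Work

Multiclass tolls go back to Dafermos [2], whose optimality guarantee assumes a convex social cost. Engelson and Lindberg [3] study the nonconvexity caused by unequal values of time; see also [4]. A separate line of work [10], [11] lets users differ in their sensitivity to tolls but minimizes unweighted delay, which remains convex.

For mixed autonomy, Mehr and Horowitz [6] obtain optimal fixed tolls when the asymmetry is the same on every edge. Lazar and Pedarsani [7] obtain them for affine latencies and arbitrary asymmetry. Both constructions start from an optimal flow.

Let $\xi_d=d(d+1)^{-(d+1)/d}$. Lazar, Coogan and Pedarsani [5] bound the untolled price of anarchy by $\kappa^d/(1-\xi_d)$, and also by $1/(1-\kappa\xi_d)$ when $\kappa\xi_d<1$. These bounds were not known to be tight in general, even for $d=1$ [7]. The latter paper also gives a lower bound for marginal-cost tolls. The bounds of Perakis [12] require a monotone cost operator, which heterogeneous traffic need not have.

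Replacing each edge cost by a convex minorant is a classical method for nonconvex flows [13]. Hardness of approximation is known for concave costs [14]. We know of no earlier tight hardness bound for the multiclass problem. The closest result in spirit is due to Paccagnan and Gairing [15], who match taxes with NP-hardness in atomic congestion games with general strategy sets. There the difficulty comes from indivisible players. Here traffic is divisible and may use every path of a network.

Our reduction uses three known devices:

- partitions indexed by labels, as in Feige's set cover reduction [16];
- increment vectors that force canonical paths, as in [18], [19];
- the inner-product estimate of Chor and Goldreich [20].

Constraining a network-agnostic mechanism by running it on a simple test network is a technique used by Brown and Marden [9].

## III. Our Contributions

A small example shows both the source of the nonconvexity and the limit that it places on local tolls.

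**Example 1.** Take two parallel edges with $\ell(z)=z$ and unit weights. One unit of traffic has value of time $1$, and half a unit has value of time $4$. Giving each type its own edge costs $1+4\cdot\frac14=2$. Splitting both types evenly costs $2\cdot\frac32\cdot\frac34=\frac94$.

Under the even split the two edges are indistinguishable, so that split is a Nash flow for every network-agnostic mechanism. The loss is a factor $9/8=\rho(4,1)$.

### A. Convexification is optimal unless P = NP

In Example 1, a planner who sees the network can easily separate the types. Our first theorem shows that, in general networks, it is NP-hard to tell whether any such separation is possible.

**Theorem 1.** *Fix a continuous $c:\mathbb R_+^m\to\mathbb R_+$ and a number $\alpha$ with $1\le\alpha<\Gamma(c)$. There are constants $C_1>0$ and $C_2>\alpha C_1$ for which the following problem is NP-hard: given an acyclic $c$-network with $K$ congestible edges, distinguish $C^*\le C_1K$ from $C^*\ge C_2K$.*

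In particular, no nonconvex continuous edge cost admits a polynomial-time approximation scheme unless P = NP.

The proof is in the Appendix. It starts from a list $a^1,\dots,a^H$ that witnesses the gap, and it encodes an instance of Label Cover as a network. If the instance is satisfiable, the edge vectors can be made to imitate the list. If it is far from satisfiable, then under every flow almost all edge vectors lie near the mean of the list.

To apply the theorem, we compute the gap for polynomial latencies. For an edge of a problem in $\mathcal G(\kappa,d)$, define

$$
\Phi_e(x)=\sum_{j=0}^d a_{e,j}\Big(\sum_{i=1}^m v_{e,i}^{\frac1{j+1}}\,w_{e,i}^{\frac j{j+1}}\,x_i\Big)^{j+1}. \tag{3}
$$

This is a convex polynomial on $\mathbb R^m_+$.

**Lemma 2.**

*(a) On every edge of a problem in $\mathcal G(\kappa,d)$, we have $\Phi_e\le c_e\le\rho(\kappa,d)\,\Phi_e$.*

*(b) If $m=2$, $\ell_e(z)=z^d$, $r_{e,1}=1$ and $r_{e,2}=\kappa$, then $\Gamma(c_e)=\rho(\kappa,d)$.*

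Part (a) is an instance of Specht's bound on ratios of power means [21]. A full proof of the lemma is in the Appendix.

**Corollary 3.** *Fix a rational $\kappa>1$, an integer $d\ge1$ and $\varepsilon>0$. On $\mathcal G(\kappa,d)$, a flow of cost at most $(\rho(\kappa,d)+\varepsilon)C^*$ can be found in polynomial time. Approximation within any constant factor below $\rho(\kappa,d)$ is NP-hard. The hardness holds in both the value-of-time and the mixed-autonomy model, even with two types, an acyclic network, and every latency equal to $0$ or $z^d$.*

*Proof.* For hardness, apply Theorem 1 and Lemma 2(b). In the value-of-time model take $v=(1,\kappa)$ and $w=(1,1)$. In the mixed-autonomy model take $v=(1,1)$ and $w=(1,1/\kappa)$. Free edges have latency $0$.

For the algorithm, first check whether every commodity has a path whose latencies are identically zero. If so, use those paths. Otherwise, every feasible flow sends at least a $1/|E|$ fraction of some demand over an edge with nonzero latency. Hence $C^*\ge2^{-\mathrm{poly}}$, where poly is a polynomial in the input length.

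By Lemma 2(a), a minimizer of $\sum_e\Phi_e$ costs at most $\rho(\kappa,d)C^*$. Round the coefficients of the linear forms in (3) to rationals with sufficiently small relative error. The ellipsoid method minimizes the resulting convex polynomial over the multicommodity flow polytope to within additive error $2^{-\mathrm{poly}}$ in polynomial time [23]. Removing flow on cycles does not increase the cost. ∎

Thus the optimal flow required by the tolls of [2], [6], [7] cannot be computed efficiently in general, and its cost cannot be approximated within any factor below (1), unless P = NP.

### B. Local tolls attain the threshold

The convex program in Corollary 3 need not be solved centrally. Let $T^*$ be the network-agnostic mechanism

$$
\tau_{e,i}(x)=\kappa\,\frac{\partial\Phi_e}{\partial x_i}(x)-v_{e,i}\,\ell_e(w_e\cdot x). \tag{4}
$$

The factor $\kappa$ serves only to keep the tolls nonnegative.

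**Theorem 4.** *The tolls (4) are nonnegative and always admit a Nash flow. Moreover,*

$$
\min_{T}\ \mathrm{PoA}(\mathcal G(\kappa,d),T)=\mathrm{PoA}(\mathcal G(\kappa,d),T^*)=\rho(\kappa,d),
$$

*where the minimum ranges over all network-agnostic mechanisms. The lower bound holds in both standard models, with two types on identical parallel edges.*

*Proof.* To check nonnegativity, fix an edge and put $r_{\min}=\min_i r_i$. The $j$th linear form in (3) equals $\sum_i w_ir_i^{1/(j+1)}x_i$, which is at least $r_{\min}^{1/(j+1)}z$. Since $\kappa r_{\min}\ge r_i$, the $j$th term of $\kappa\,\partial\Phi/\partial x_i$ is at least

$$
\kappa\,a_j\,w_i\,r_i^{\frac1{j+1}}\,r_{\min}^{\frac j{j+1}}\,z^j\ \ge\ a_jw_ir_iz^j=a_jv_iz^j .
$$

Summing over $j$ gives $\tau_i\ge0$.

Under $T^*$ we have $J_e=\kappa\nabla\Phi_e$. Condition (2) is then the optimality condition for the convex function $\sum_e\Phi_e$. Nash flows are therefore exactly its minimizers, and they exist by compactness. If $f$ is a Nash flow and $x^*$ is optimal for $C$, then Lemma 2(a) gives

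$$
C(f)\le\rho\sum_e\Phi_e(x_e)\le\rho\sum_e\Phi_e(x_e^*)\le\rho\,C^*.
$$

For the lower bound, let $c$ be the edge cost in Lemma 2(b), and let $\alpha<\rho$. Choose a list $a^1,\dots,a^H$ with mean $\bar a$ such that $Hc(\bar a)>\alpha\sum_hc(a^h)$. Take $H$ parallel copies of the edge, with demand vector $H\bar a$.

Every network-agnostic mechanism assigns the same toll functions to all $H$ edges. The even split is therefore a Nash flow, and it costs $Hc(\bar a)$. Sending $a^h$ on edge $h$ is also feasible, and it costs $\sum_hc(a^h)$. Hence the price of anarchy exceeds $\alpha$. ∎

For fixed $d$, formula (1) grows like $\kappa^{d/(d+1)}$. The optimal guarantee is thus sublinear in the heterogeneity for every degree.

## IV. Marginal-Cost Tolls Fall Short

We now compare $T^*$ with the two classical options.

**Theorem 5.** *For every $\kappa>1$ and every integer $d\ge1$,*

$$
\mathrm{PoA}(\mathcal G(\kappa,d),\emptyset)=
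\begin{cases}
\dfrac1{1-\kappa\xi_d}&\text{if }\kappa^d\le d+1,\\[2mm]
\kappa^d&\text{if }\kappa^d\ge d+1,
\end{cases}
$$

*and*

$$
\mathrm{PoA}(\mathcal G(\kappa,d),T^{\rm mc})=\frac1\kappa\Big(\frac{\kappa+d}{d+1}\Big)^{d+1}.
$$

*Both values are tight in the mixed-autonomy model with two types.*

The proof is in the Appendix. The first formula closes the gap left in [5], [7]. In the first range it shows that an upper bound of [5] is tight, and in the second it removes the factor $1/(1-\xi_d)$. The second formula shows that, for fixed $d$, marginal-cost tolls retain the order of growth $\kappa^d$ of untolled routing.

| $\kappa$ | $d$ | No tolls | Marginal-cost tolls | Optimal local tolls |
|---|---|---|---|---|
| 3 | 1 | 3 | 1.33 | 1.08 |
| 2 | 4 | 16 | 1.24 | 1.05 |
| 3 | 4 | 81 | 1.79 | 1.13 |
| 10 | 4 | 10000 | 17.2 | 1.65 |

## V. Conclusion

For heterogeneous traffic with polynomial latencies, the convexity gap of a single edge determines both the best polynomial-time approximation and the best guarantee of local pricing.

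Two restrictions of our results suggest further work. The tolls (4) distinguish between types, which is natural for vehicle classes but requires values of time to be observable. Also, the hardness proof uses many origin–destination pairs, and we have not determined the threshold for a single pair.

## Appendix: Proofs

### Proofs for Theorem 1

A *Label Cover* instance is a simple bipartite graph with sides $U$ and $B$ and no isolated vertices, together with a map $\pi_{ub}:[L]\to[R]$ for each edge $ub$. A labeling $\sigma$ gives each vertex of $U$ a label in $[L]$ and each vertex of $B$ a label in $[R]$. It satisfies $ub$ if $\pi_{ub}(\sigma(u))=\sigma(b)$. The *value* of the instance is the largest fraction of edges that a labeling satisfies.

We use the following consequence of the PCP theorem and parallel repetition [16], [17].

> For every $\delta>0$ there are constants $L,R,D_0$ such that it is NP-hard to distinguish value $1$ from value at most $\delta$, on instances in which every vertex of $B$ has degree $D_0$.

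Replacing every vertex of $U$ by the same number of copies preserves the value. We may therefore take the common degree $D$ of the vertices of $B$ to be an arbitrarily large constant, without changing $L$ or $R$. Write $N(b)$ for the neighborhood of $b$.

**Parameters.** Since $\alpha<\Gamma(c)$, there is a list $a^1,\dots,a^H$ with mean $\bar a$ such that

$$
c(\bar a)>\alpha\bar c,\qquad\text{where } \bar c=\frac1H\sum_hc(a^h).
$$

By continuity, we may assume that all coordinates are positive rationals. Write $a^h=\nu n^h$, where $\nu>0$ is rational and each $n^h$ is an integer vector. Put $S=\max_h\sum_in^h_i$ and $M=\nu S$. Fix a function

$$
\chi:[H]\times[S]\to\{0,1,\dots,m\}
$$

such that, for each $h$ and each type $i$, exactly $n_i^h$ values of $s$ satisfy $\chi(h,s)=i$.

Choose the following constants, in this order.

1. Choose $\varepsilon\in(0,1)$ so that $C_1=\bar c+\varepsilon$ and $C_2=(1-\varepsilon)(c(\bar a)-\varepsilon)$ satisfy $C_2>\alpha C_1$.
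2. Choose $\zeta>0$ so that $\|x-\bar a\|_\infty\le\zeta$ implies $c(x)\ge c(\bar a)-\varepsilon$.
3. Choose $\delta>0$ with $3mM^2\delta\le\varepsilon\zeta^2$. This fixes $L$ and $R$.
4. Choose $D\ge L^2/\delta$, large enough for Claim 1.3 below.

**Patterns and times.** A *pattern* is a tuple $(b,\eta,\lambda,s)$ with

$$
b\in B,\qquad\eta\in[H]^R,\qquad\lambda\in[L]^{N(b)},\qquad s\in[S]^{N(b)}.
$$

For a vertex $u\in U$, a type $i$ and a label $l$, the pattern *admits* $(u,i,l)$ if

$$
u\in N(b),\qquad\lambda_u=l,\qquad\chi(\eta_{\pi_{ub}(l)},s_u)=i .
$$

Every triple $(u,i,l)$ is admitted by some pattern. For each $u$, a pattern admits at most one such triple.

The set $\Omega$ of patterns has size $O(|B|)$. Choose a prime $q>\max\{|\Omega|,L^2/\delta\}$ with $q=O(|B|)$, and identify $\Omega$ with a subset of $\mathbb F_q$.

For $A\in\mathbb F_q^4$, let $\mathrm{val}(A)\in\{0,\dots,q^4-1\}$ be the integer whose base-$q$ digits are $A$. A *time* is an integer

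$$
t=q^4\,\mathrm{val}(A)+\mathrm{val}(A'),\qquad A\in\mathbb F_q^4\setminus\{0\},\quad A'\in\mathbb F_q^4 .
$$

Put $\omega(t)=\langle A,A'\rangle\in\mathbb F_q$. Every element of $\mathbb F_q$ equals $\omega(t)$ for the same number of times $t$. All times lie strictly between $0$ and $t_{\max}=q^8$.

**The network.** Identify $U$ with $\{1,\dots,|U|\}$, and put

$$
\vec u=(u,u^2),\qquad Z=t_{\max}|U|^2+1.
$$

A *position* is an element of $(\mathbb Z/Z\mathbb Z)^2$.

For each time $t$ with $\omega(t)\in\Omega$ and each position $p$, create a congestible edge $e(t,p)$ with its own two endpoints. Both endpoints are said to have time $t$ and position $p$.

For each $u\in U$, type $i$ and position $p$, create a commodity $(u,i,p)$ of type $i$ with demand $ML/D$. Its origin is a new vertex with time $0$ and position $p$. Its destination is a new vertex with time $t_{\max}$ and position $p+t_{\max}\vec u$.

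For each label $l\in[L]$, this commodity receives a *route*. The route traverses, in increasing order of $t$, the edges

$$
e(t,\,p+t\vec u)\qquad\text{for which }\omega(t)\text{ admits }(u,i,l).
$$

Free edges join the origin to the first of these edges, each of them to the next, and the last to the destination. We say that $u$ *owns* the route and its free edges. The network has no other edges. It is acyclic and can be built in polynomial time.

**Claim 1.1.** *The only origin–destination paths of a commodity are its $L$ routes.*

*Proof.* Consider a path of commodity $(u,i,p)$. Let its free edges have owners $u_1,\dots,u_k$, and let them advance time by $\Delta_1,\dots,\Delta_k>0$. Congestible edges change neither time nor position. Hence

$$
\sum_j\Delta_j=t_{\max},\qquad\sum_j\Delta_j\vec u_j\equiv t_{\max}\vec u\pmod Z .
$$

Both sides of the congruence have coordinates in $[0,Z)$, so it is an equality of integer vectors. It follows that

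$$
\sum_j\Delta_j(u_j-u)^2=t_{\max}u^2-2t_{\max}u^2+t_{\max}u^2=0 .
$$

Thus $u$ owns every free edge of the path.

A congestible edge lies on at most one route owned by $u$: its pattern determines the type and label, and its time and position determine the commodity's starting position. The path must therefore stay on the route with which it begins. ∎

By Claim 1.1, a flow is described by fractions $\phi_{u,i,l}(p)\in[0,1]$ with $\sum_l\phi_{u,i,l}(p)=1$.

Choose a congestible edge $e(t,p)$ uniformly at random, and let $X\in\mathbb R_+^m$ be its flow vector. Its pattern $\omega(t)=(b,\eta,\lambda,s)$ is uniform in $\Omega$, and $p$ is uniform and independent of $t$. The cost of the flow is $K\,\mathbb E\,c(X)$, and

$$
X_i=\frac{ML}{D}\sum_{u\in N(b)}I_{u,i}\;\phi_{u,i,\lambda_u}(p-t\vec u),\qquad I_{u,i}=\mathbf 1\big[\chi(\eta_{\pi_{ub}(\lambda_u)},s_u)=i\big]. \tag{5}
$$

Different copies of a commodity may choose different labels. The next claim shows that they cannot use this freedom to correlate their choices with the pattern.

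**Claim 1.2.** *Let $\psi,\psi'$ map positions to $[0,1]$, and let $u,u'\in U$. For a uniform time $t$ and an independent uniform position $p$, put $Y=\psi(p-t\vec u)\,\psi'(p-t\vec u\,')$. Then for every $\omega\in\mathbb F_q$,*

$$
\big|\,\mathbb E[Y\mid\omega(t)=\omega]-\mathbb E\,Y\,\big|\le 1/q .
$$

*Proof.* Write $t=t_1+t_2$, where $t_1=q^4\,\mathrm{val}(A)$ and $t_2=\mathrm{val}(A')$. The position $p'=p-t_1\vec u-t_2\vec u\,'$ is uniform and independent of $(A,A')$. In terms of $p'$,

$$
Y=\psi\big(p'+t_2(\vec u\,'-\vec u)\big)\;\psi'\big(p'+t_1(\vec u-\vec u\,')\big).
$$

So for each fixed $p'$ we have $Y=F(A)F'(A')$, where $F$ and $F'$ take values in $[0,1]$. It suffices to prove the estimate for such products.

Let $\mathbf e(x)=\exp(2\pi\sqrt{-1}\,x/q)$. The event $\langle A,A'\rangle=\omega$ has probability $1/q$, so

$$
\mathbb E[Y\mid\omega(t)=\omega]-\mathbb E\,Y=\sum_{k=1}^{q-1}\mathbf e(-k\omega)\;\mathbb E\big[\mathbf e(k\langle A,A'\rangle)F(A)F'(A')\big].
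$$

For $k\ne0$, the $q^4\times q^4$ matrix with entries $\mathbf e(k\langle A,A'\rangle)$ is $q^2$ times a unitary matrix. Each expectation on the right therefore has modulus at most

$$
\frac{q^2\cdot\sqrt{q^4-1}\cdot q^2}{(q^4-1)\,q^4}=\frac1{\sqrt{q^4-1}} .
$$

The claim follows because $(q-1)/\sqrt{q^4-1}\le1/q$. ∎

**Claim 1.3.** *If $D$ is a sufficiently large constant and the instance has value $1$, then $C^*\le C_1K$.*

*Proof.* Let $\sigma$ satisfy every edge, and send each commodity $(u,i,p)$ entirely along its route with label $\sigma(u)$.

Condition on $b$ and on $\eta_{\sigma(b)}=h$. By (5), $X$ is the average of $D$ independent, identically distributed vectors, one for each $u\in N(b)$. The vector for $u$ equals $ML$ times the $i$th unit vector if $\lambda_u=\sigma(u)$ and $\chi(h,s_u)=i\ge1$. Otherwise it is zero. The $i$th coordinate of its mean is

$$
ML\cdot\frac1L\cdot\frac{n_i^h}{S}=a^h_i .
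$$

The law of these vectors depends neither on the instance nor on $D$, and they lie in the box $[0,ML]^m$, on which $c$ is bounded and continuous. By the law of large numbers, the conditional expectation of $c(X)$ tends to $c(a^h)$ as $D\to\infty$. Since $h$ is uniform, $\mathbb E\,c(X)\le\bar c+\varepsilon$ for large $D$. ∎

**Claim 1.4.** *If the instance has value at most $\delta$, then every flow satisfies $\mathbb E X_i=\bar a_i$ and $\operatorname{Var}X_i\le3M^2\delta$ for every type $i$.*

*Proof.* Fix $i$ and omit it from the subscripts of $I$ and $\phi$. Put $\beta(h)=n^h_i/S\in[0,1]$. The mean of $\beta$ over $[H]$ is $\bar\beta=\bar a_i/M$.

For the expectation, first average (5) over $p$. This replaces $\phi_{u,l}(p-t\vec u)$ by a number $\bar\phi_{u,l}$ that does not depend on $t$, and these numbers satisfy $\sum_l\bar\phi_{u,l}=1$. Given $b$ and $\lambda$, the mean of $I_u$ is $\bar\beta$. Hence

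$$
\mathbb E X_i=\frac{ML}D\cdot D\cdot\frac{\bar\beta}L=\bar a_i .
$$

Next expand $X_i^2$ using (5). The diagonal terms contribute at most $M^2L^2/D\le M^2\delta$.

For the off-diagonal terms, condition on the pattern and apply Claim 1.2 to each pair $u\ne u'$. This replaces $t$ by a uniform time $t'$ that is independent of the pattern. The total error is at most $M^2L^2/q\le M^2\delta$.

Now fix $t'$ and $p$, and put $\mu_u(l)=\phi_{u,l}(p-t'\vec u)$. Each $\mu_u$ is a probability distribution on $[L]$, and it does not depend on the pattern. For distinct $u,u'\in N(b)$, averaging over $\eta,\lambda,s$ gives

$$
\begin{aligned}
L^2\,\mathbb E\big[I_uI_{u'}\,\mu_u(\lambda_u)\,\mu_{u'}(\lambda_{u'})\big]
&=\sum_{l,l'}\mu_u(l)\,\mu_{u'}(l')\;\mathbb E\big[\beta(\eta_{\pi_{ub}(l)})\,\beta(\eta_{\pi_{u'b}(l')})\big]\\
&\le\bar\beta^2+P_b(u,u').
\end{aligned}
$$

Here $P_b(u,u')$ is the probability that $\pi_{ub}(l)=\pi_{u'b}(l')$ when $l\sim\mu_u$ and $l'\sim\mu_{u'}$ are independent. The inequality holds because distinct coordinates of $\eta$ are independent and $\beta\le1$.

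To bound the last term, label each $u\in U$ independently according to $\mu_u$. Label each $b\in B$ by projecting the label of a uniformly random neighbor. The expected fraction of satisfied edges is at least

$$
\mathbb E_b\,\frac1{D^2}\sum_{u\ne u'\in N(b)}P_b(u,u'),
$$

so this quantity is at most $\delta$.

Combining the three contributions gives $\mathbb E X_i^2\le M^2(\bar\beta^2+3\delta)=\bar a_i^2+3M^2\delta$. ∎

*Proof of Theorem 1.* If the instance has value $1$, then $C^*\le C_1K$ by Claim 1.3.

Suppose instead that it has value at most $\delta$, and consider any flow. Claim 1.4 and Chebyshev's inequality give

$$
\Pr\big[\|X-\bar a\|_\infty>\zeta\big]\le 3mM^2\delta/\zeta^2\le\varepsilon .
$$

Since $c\ge0$, we obtain $\mathbb E\,c(X)\ge(1-\varepsilon)(c(\bar a)-\varepsilon)=C_2$. Hence $C^*\ge C_2K$. ∎

### Proof of Lemma 2

For $\theta\in[0,1]$, put

$$
Q(\theta)=\frac{1+\theta(\kappa-1)}{(1+\theta(g-1))^{d+1}} .
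$$

We have $Q(0)=Q(1)=1$, and strict convexity of $x\mapsto x^{d+1}$ gives $Q>1$ in between. At the unique stationary point,

$$
1+\theta(\kappa-1)=\frac{\kappa-g}{d(g-1)},\qquad 1+\theta(g-1)=\frac{(d+1)(\kappa-g)}{d(\kappa-1)} .
$$

Substituting these values shows that $\max Q=\rho(\kappa,d)$.

(a) Fix $x\ne0$, and let $\mathsf r$ be the random variable that equals $r_i$ with probability $w_ix_i/z$. The $j$th terms of $c_e$ and $\Phi_e$ are, respectively,

$$
a_jz^{j+1}\,\mathbb E\,\mathsf r\qquad\text{and}\qquad a_jz^{j+1}\big(\mathbb E\,\mathsf r^{1/(j+1)}\big)^{j+1}.
$$

The power mean inequality gives

$$
\big(\mathbb E\,\mathsf r^{1/(d+1)}\big)^{d+1}\le\big(\mathbb E\,\mathsf r^{1/(j+1)}\big)^{j+1}\le\mathbb E\,\mathsf r .
$$

It remains to bound the ratio of the outer two quantities. That ratio is invariant under scaling, so assume $\mathsf r\in[1,\kappa]$.

Write $\mathsf r^{1/(d+1)}=1+\Theta(g-1)$, where $\Theta\in[0,1]$. By convexity, $\mathsf r\le1+\Theta(\kappa-1)$. The ratio is therefore at most $Q(\mathbb E\,\Theta)\le\rho$.

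(b) Part (a) and the convexity of $\Phi_e$ give $\Gamma(c_e)\le\rho$. For the reverse inequality, consider the points

$$
a=(1/w_1,\,0),\qquad a'=(0,\,1/(gw_2)).
$$

Both have cost $1$.

For a rational $\gamma\in[0,1]$, take a list in which a fraction $\gamma$ of the entries equal $a'$ and the rest equal $a$. Its mean has load $z=1-\gamma+\gamma/g$. The share of this load due to type $2$ is $\theta=\gamma/(gz)$. Then

$$
z\,(1+\theta(g-1))=1,\qquad y=z\,(1+\theta(\kappa-1)).
$$

The cost of the mean is therefore $yz^d=Q(\theta)$. These values of $\theta$ are dense in $[0,1]$, so $\Gamma(c_e)\ge\rho$. ∎

### Proof of Theorem 5

Let $f$ be a Nash flow, and mark the quantities of an optimal flow with stars. On an edge with $z,z^*>0$, put

$$
s=z^*/z,\qquad h=\frac{y^*/z^*}{y/z}\in[1/\kappa,\kappa].
$$

Both upper bounds combine (2) with an inequality for each monomial, in the manner of smoothness arguments [22]. These monomial inequalities are immediate when $z=0$ or $z^*=0$.

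**No tolls: upper bound.** Put

$$
\Lambda=\max\Big\{1,\frac{\kappa^d}{d+1}\Big\},\qquad \mu=\kappa\max_{0\le s\le1}s(1-\Lambda s^d)=\kappa\,\xi_d\,\Lambda^{-1/d}.
$$

For $0\le j\le d$,

$$
y^*z^j-\Lambda\,y^*(z^*)^j=yz^j\cdot hs(1-\Lambda s^j)\le\mu\,yz^j .
$$

Indeed, the middle expression is nonpositive when $s\ge1$. When $s\le1$, we use $s^j\ge s^d$ and $h\le\kappa$.

Multiply by $a_{e,j}$ and sum over $e$ and $j$. By (2),

$$
C(f)\le\sum_ey_e^*\,\ell_e(z_e)\le\Lambda C^*+\mu\,C(f).
$$

If $\kappa^d\ge d+1$, then $\mu=d/(d+1)$ and $\Lambda/(1-\mu)=\kappa^d$. Otherwise $\Lambda=1$ and $\mu=\kappa\xi_d<1$. This proves the upper bound in both cases.

**No tolls: lower bound.** We add a constant-latency edge to a two-edge example of [5]. Take three parallel edges, and let all values of time equal $1$. Edges $1$ and $2$ have latency $z^d$, with weights $(\kappa,1)$ and $(1,\kappa)$ respectively. Edge $3$ has constant latency $1$. Each type has demand $1/\kappa$.

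Sending type $i$ on edge $i$ makes all three latencies equal to $1$. This is a Nash flow of cost $2/\kappa$.

Now put $s=\min\{1/\kappa,(d+1)^{-1/d}\}$. Send $s$ units of type $i$ on edge $3-i$, and send the remaining traffic on edge $3$. This flow costs $2(s^{d+1}+1/\kappa-s)$. The ratio of the two costs is $\kappa^d$ if $\kappa^d\ge d+1$, and $1/(1-\kappa\xi_d)$ otherwise.

**Marginal-cost tolls: upper bound.** Here $J_e=\nabla c_e$. Adding the left side of (2) to $C(f)$ gives

$$
C(f)\le\sum_e\Big(a_{e,0}\,y_e^*+\sum_{j=1}^d a_{e,j}\big[y_e^*z_e^j+j\,y_ez_e^{j-1}z_e^*-j\,y_ez_e^j\big]\Big).
$$

Each bracket equals $yz^j[(h+j)s-j]$. Apply the inequality $(j+1)t-j\le t^{j+1}$ with $t=(h+j)s/(j+1)$. It shows that the bracket is at most

$$
F_j(h)\;y^*(z^*)^j,\qquad\text{where } F_j(h)=\frac1h\Big(\frac{h+j}{j+1}\Big)^{j+1}.
$$

By the AM–GM inequality, $1=F_0(h)\le F_j(h)\le F_d(h)$.

For $h\ge1$, the derivatives of $\ln F_d(h)$ and $\ln F_d(1/h)$ with respect to $\ln h$ are, respectively,

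$$
\frac{d(h-1)}{h+d}\qquad\text{and}\qquad\frac{d(h-1)}{1+dh}.
$$

Both are nonnegative, and the first is at least the second. Hence $F_d\le F_d(\kappa)$ on $[1/\kappa,\kappa]$, and $C(f)\le F_d(\kappa)\,C^*$.

**Marginal-cost tolls: lower bound.** Choose positive integers $k,k',n$ with

$$
\frac{k'}k\ge\frac{\kappa(d+1)}{\kappa+d}\qquad\text{and}\qquad n>k'.
$$

Take two disjoint directed cycles of length $n$, with vertices indexed modulo $n$. Every cycle edge has latency $z^d$. The weights are $(\kappa,1)$ on cycle $1$ and $(1,\kappa)$ on cycle $2$, and all values of time equal $1$.

For each type $i$ and each index $p$, create a commodity with demand $1/(\kappa k)$ and with its own origin and destination. Zero-latency edges lead from the origin to vertex $p$ of each cycle. Further zero-latency edges lead to the destination from vertex $p+k$ of cycle $i$ and from vertex $p+k'$ of the other cycle. Each commodity then has exactly two paths.

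Route every commodity of type $i$ on cycle $i$. Each cycle edge then has $z=1$ and $y=1/\kappa$. A user pays $k(1+d)$ on the current path and would pay $k'(1+d/\kappa)$ on the other. By the choice of $k'/k$, this is a Nash flow. Its social cost is $2n/\kappa$.

Switching every commodity to its other path gives $y=z=k'/(\kappa k)$ on every cycle edge. The social cost becomes $2n\,(k'/(\kappa k))^{d+1}$. As $k'/k$ tends to $\kappa(d+1)/(\kappa+d)$, the ratio of the two costs tends to

$$
\frac1\kappa\Big(\frac{\kappa+d}{d+1}\Big)^{d+1}.
$$

∎
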